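\documentclass[11pt, onecolumn, letterpaper]{IEEEtran}

\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\E}{E}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Rt}{\tilde{R}}

\begin{document}
\title{A Tree Code for the Wiretap Channel\\ with Causal State Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the Chia--El Gamal lower bound on the secrecy
capacity of a wiretap channel whose state is known causally to the encoder and
the decoder. The proof uses one random tree code, in which the state selects
the branch. No key is extracted and there is no block Markov analysis.
Reliability is the ordinary channel coding theorem, and strong secrecy follows
from Jensen's inequality after conditioning on the transmitted path. The two
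rates in the bound correspond to two choices of the code alphabet.
\end{abstract}

\section{Introduction}
Suppose that a sender $X$ communicates with a receiver $Y$ over a channel
governed by an i.i.d.\ state $S$, and that the message must be hidden from an
eavesdropper $Z$. Without state, this is the wiretap channel of
Wyner~\cite{Wyner} and Csisz\'ar and K\"orner~\cite{CK}. If the sender and the
receiver both observe the state, they can use it as shared randomness to protect
the message. When the observation is causal, the difficulty is that most of this
randomness arrives after transmission has begun.

In~\cite{CE}, Chia and El Gamal overcame this difficulty by distilling a key
from the states of one block and using it as a one-time pad in the next. Their
proof has three coding schemes. Each needs a proposition saying that the key is
nearly uniform and stays secret across blocks. Han and Sasaki~\cite{HS1} later
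obtained strong secrecy with a block Markov scheme, using lemmas on
resolvability and key extraction. In~\cite{HS2}, they gave a derivation without
block Markov coding, by arguing that the noncausal scheme of Bunin et
al.~\cite{Bunin} can be run causally for suitable auxiliary random variables.
That derivation inherits the analysis in~\cite{Bunin}, which builds
on~\cite{GCP} and involves superposition coding, a likelihood encoder and soft
covering lemmas. Both~\cite{HS1} and~\cite{HS2} also cover a decoder that does
not know the state, a setting we do not consider.

In this paper, we prove the main theorem of~\cite{CE} in full without any of
these tools. We draw an independent code symbol for every possible history of
the state, so that each codeword becomes a tree and the encoder is causal by
construction. The receiver knows the history and therefore faces an ordinary
random code. Secrecy reduces to computing one conditional expectation. The only
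coding result we quote is Shannon's theorem for a channel with no eavesdropper.

The ingredients of the argument have earlier sources. The private randomization
index is Wyner's~\cite{Wyner}, and a key shared in advance is known to be usable
as such an index; see, for example,~\cite{SKP}. We prove secrecy by making the
eavesdropper's output nearly i.i.d., as in Hayashi~\cite{Hayashi}, who also uses
the subadditivity of $x^\rho$ for this purpose. Our use of Jensen's inequality
follows the treatment of block codes by Hou and Kramer~\cite{HK}. Sorting paths
by where they leave a distinguished path is classical for tree
codes~\cite[Ch.~6]{Gallager}, and Proposition~\ref{prop:mean} below is a version
of the conditional expectation that Lyons~\cite{Lyons} computes for branching
random walks. We also use Shannon strategies~\cite{Shannon} and
concatenation~\cite{Forney}. What is new, to our knowledge, is that a tree
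indexed by the state can replace key generation in this problem and yields both
rates of~\cite{CE}.

Section~\ref{sec:def} fixes the model and Section~\ref{sec:main} states the
results. The proof occupies Section~\ref{sec:proof} and a short Appendix.

\section{Problem Definition}\label{sec:def}
We use the model of~\cite{CE}. A discrete memoryless wiretap channel (DM-WTC)
with state is given by a transition pmf $p(y,z|x,s)$ and a pmf $p(s)$ on $\Sc$.
All alphabets, including auxiliary ones, are finite. The states are i.i.d.\ and
independent of the message $M$, which is uniform on $[1:\lceil 2^{nR}\rceil]$.

At time $i\in[1:n]$, the encoder draws $X_i$ from a pmf $p(x_i|m,s^i,x^{i-1})$.
This covers encoders that use a private random variable independent of
$(M,S^n)$: after averaging over that variable, the law of $X^i$ given $(m,s^n)$
still depends only on $(m,s^i)$. The decoder estimates $M$ from $(Y^n,S^n)$, and
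$P_e^{(n)}$ denotes its probability of error. We call $R$ achievable if some
sequence of codes has $P_e^{(n)}\to0$ and $\frac1nI(M;Z^n)\to0$, and
\emph{strongly achievable} if moreover $I(M;Z^n)\to0$. The supremum of the
achievable rates is written $C_{\rm S-CSI}$.

Throughout, $\log$ has base 2, $a^+=\max\{a,0\}$, and an empty product
equals~1.

\section{Summary of Main Results}\label{sec:main}

\subsection*{Lower Bound}
Our goal is the following result. The inequality is Theorem~1 of~\cite{CE}; for
the strong secrecy form, see also~\cite{HS1,HS2}.

\begin{theorem}\label{thm:main}
For every DM-WTC with state,
$C_{\rm S-CSI}\ge\max\{R_{\rm S-CSI-1},R_{\rm S-CSI-2}\}$, where
\begin{align*}
R_{\rm S-CSI-1}&=\max_{p(v|s)p(x|v,s)}
   \min\{I(V;Y|S)-I(V;Z|S)+H(S|Z),\ I(V;Y|S)\},\\
R_{\rm S-CSI-2}&=\max_{p(v)p(x|v,s)}\min\{H(S|Z,V),\ I(V;Y|S)\}.
\end{align*}
Every nonnegative rate below this bound is strongly achievable.
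\end{theorem}

\subsection*{Rate of the Tree Code}
Both rates come from one statement about a channel with input $U$.

\begin{proposition}\label{prop:tree}
Given a DM-WTC with state $p(y,z|u,s)p(s)$ and a pmf $p(u)$, let
$(U,S,Y,Z)\sim p(u)p(s)p(y,z|u,s)$ and $\Delta=H(Z)-H(S,Z|U)$. Every rate
\[
0\le R<I(U;Y,S)-\Delta^+
\]
is strongly achievable by an encoder whose $i$th input depends only on the
message, private randomness and the past states $S^{i-1}$.
\end{proposition}

By the chain rule and the independence of $U$ and $S$,
\begin{equation}\label{eq:delta}
\Delta=I(U;Z|S)-H(S|Z)=I(U;Z)-H(S|Z,U).
\end{equation}
The first form gives $R_{\rm S-CSI-1}$ when $U$ is a Shannon strategy. The
second gives $R_{\rm S-CSI-2}$ when $U$ is the index of a word in an ordinary
channel code.

The following count motivates the term $\Delta^+$; the proof does not rely on
it. To make $Z^t$ look i.i.d., about $tI(U,S;Z)$ random bits should drive the
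channel. An encoder that starts with $n\Rt$ private bits has $n\Rt+tH(S)$ bits
by time $t$. Since $\Delta=I(U,S;Z)-H(S)$, this suffices for every $t\le n$ when
$\Rt>\Delta^+$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
We first establish Proposition~\ref{prop:tree}, and then apply it in Cases 1
and 2. We quote the random coding form of the channel coding theorem.

\begin{lemma}[{Shannon; see~\cite[Sec.~5.6]{Gallager}}]\label{lem:shannon}
Let $(A,B)\sim p(a,b)$ and $\limsup_n\frac1n\log J_n<I(A;B)$. Draw $J_n$ words
of length $n$ with all entries i.i.d.\ $p(a)$, and send a uniformly chosen one
through the memoryless channel $p(b|a)$. Averaged over the draw, the probability
that maximum likelihood decoding misidentifies the chosen index tends to zero.
\end{lemma}

\subsection*{The Tree Code: Proof of Proposition~\ref{prop:tree}}
Choose $\gamma$ and $\Rt$ such that
\begin{equation}\label{eq:rates}
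\Delta^+<\gamma<\Rt<I(U;Y,S)-R,
\end{equation}
and put $N=\lceil2^{n\Rt}\rceil$.

\subsubsection*{Codebook generation}
Give each pair $(m,l)$, where $m$ is a message and $l\in[1:N]$, a tree whose
nodes are the strings $s^{i-1}\in\Sc^{i-1}$, $i\in[1:n]$. The root is the empty
string. Label every node of every tree with an independent symbol
$U(m,l,s^{i-1})\sim p(u)$. The collection $\Cc$ of labels is public.

\subsubsection*{Encoding}
The encoder privately draws $L$ uniformly from $[1:N]$. At time $i$ it sends
\[
U_i=U(M,L,S^{i-1}).
\]

\subsubsection*{Decoding and analysis of the probability of error}
Knowing $S^n$, the decoder reads the word $(U(m,l,S^{i-1}))_{i=1}^n$ from each
tree $(m,l)$. Whatever the value of $(M,L,S^n)$, the entries of these words are
labels of distinct nodes, and so are i.i.d.\ $p(u)$. The words thus form an
ordinary random codebook, independent of $(M,L,S^n)$, and word $(M,L)$ is sent
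through the memoryless channel $p(y,s|u)=p(s)p(y|u,s)$. As $R+\Rt<I(U;Y,S)$,
Lemma~\ref{lem:shannon} shows that the decoder recovers $(M,L)$ with vanishing
average probability of error.

The same observation shows that, averaged over $\Cc$, the triples
$(U_i,S_i,Z_i)$ are i.i.d.\ $p(u,s,z)$.

\subsubsection*{Analysis of the information leakage}
Only letters $z$ with $p(z)>0$ occur. For these letters define
\[
w(u,s,z)=\frac{p(s)p(z|u,s)}{p(z)},\qquad c=\max_{z:\,p(z)>0}\frac1{p(z)}.
\]
The variables $W_i=w(U_i,S_i,Z_i)$ are i.i.d., take finitely many positive
values, and satisfy $\E\log W_1=\Delta$. Hence
$\rho^{-1}\log\E W_1^\rho\to\Delta<\gamma$ as $\rho\downarrow0$, and we can fix
$\rho\in(0,1]$, not depending on $n$, with $\E W_1^\rho\le2^{\rho\gamma}$.

Summing over the values of $L$ and $S^n$ gives the likelihood ratio
\begin{equation}\label{eq:lambda}
\Lambda:=\frac{p(Z^n|M,\Cc)}{\prod_{i=1}^np(Z_i)}
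=\frac1N\sum_{l=1}^N\sum_{s^n}\prod_{i=1}^n
  w\bigl(U(M,l,s^{i-1}),s_i,Z_i\bigr).
\end{equation}

\begin{proposition}\label{prop:mean}
With $T=(M,L,S^n,U^n,Z^n)$,
\[
\E(\Lambda\,|\,T)\le1+\frac cN\sum_{t=1}^nW_1\cdots W_{t-1}.
\]
\end{proposition}
The $t$th term accounts for the paths that share exactly $t$ nodes with the
transmitted one. The computation is in the Appendix. We now have
\begin{align*}
I(M;Z^n|\Cc)\le I(M,\Cc;Z^n)
&\stackrel{(a)}{=}\E\log\Lambda\\
&\stackrel{(b)}{\le}
  \E\log\Bigl(1+\frac cN\sum_{t=1}^nW_1\cdots W_{t-1}\Bigr)\\
&\stackrel{(c)}{\le}
  \frac{(c/N)^\rho}{\rho\ln2}\sum_{t=1}^n\bigl(\E W_1^\rho\bigr)^{t-1}\\
&\stackrel{(d)}{\le}
  \frac{c^\rho\,n}{\rho\ln2}\,2^{-n\rho(\Rt-\gamma)}.
\end{align*}
Here $(a)$ holds because $Z^n$ is i.i.d.\ $p(z)$. Step $(b)$ is Jensen's
inequality given $T$, followed by Proposition~\ref{prop:mean}. Step $(c)$ uses
the independence of the $W_i$ and the inequality
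\[
\rho\ln\Bigl(1+\sum_tx_t\Bigr)\le\ln\Bigl(1+\sum_tx_t^\rho\Bigr)
\le\sum_tx_t^\rho\qquad(x_t\ge0),
\]
which holds because $x\mapsto x^\rho$ is subadditive. Step $(d)$ uses
$\E W_1^\rho\le2^{\rho\gamma}$, $\gamma>0$ and $N\ge2^{n\Rt}$.

By~\eqref{eq:rates}, the last bound tends to zero. Thus the average over
codebooks of $P_e^{(n)}+I(M;Z^n)$ tends to zero. Choosing for each $n$ a
codebook that is no worse than the average proves Proposition~\ref{prop:tree}.

\subsection*{Case 1: $R_{\rm S-CSI-1}$}
Fix $p(v|s)p(x|v,s)$. Let $U$ be a random function from $\Sc$ to $\Vc$,
independent of $S$, with independent values $U(s)\sim p(v|s)$. On input $u$ in
state $s$, the sender transmits $X\sim p(x|u(s),s)$. This uses only the current
state and defines a channel $p(y,z|u,s)$.

With $V=U(S)$, the tuple $(S,V,X,Y,Z)$ has the prescribed pmf. Since $V$ is a
function of $(U,S)$ and $U\to(V,S)\to(Y,Z)$ is a Markov chain,
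\[
I(U;Y,S)=I(U;Y|S)=I(V;Y|S),\qquad I(U;Z|S)=I(V;Z|S).
\]
By Proposition~\ref{prop:tree} and the first form in~\eqref{eq:delta}, every
nonnegative rate below
\[
I(V;Y|S)-\bigl(I(V;Z|S)-H(S|Z)\bigr)^+
\]
is strongly achievable. This expression is the minimum in $R_{\rm S-CSI-1}$.

\subsection*{Case 2: $R_{\rm S-CSI-2}$}
Fix $p(v)p(x|v,s)$, a number $0<r<\min\{H(S|Z,V),I(V;Y|S)\}$, and
$\epsilon\in(0,1)$. (If the minimum is zero, there is nothing to prove.)

\subsubsection*{Choice of the alphabet}
Draw $J=\lceil2^{kr}\rceil$ words $v^k(u)$, $u\in[1:J]$, with all entries
i.i.d.\ $p(v)$. Each outcome of the draw turns $k$ channel uses into one use of
a channel with input $u$, state $S^k$ and outputs $Y^k,Z^k$: the sender
transmits $X_i\sim p(x|v_i(u),S_i)$ for $i\in[1:k]$. Let $U$ be uniform on
$[1:J]$ and independent of $S^k$. We claim that, with probability tending to one
as $k\to\infty$, the drawn words satisfy
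\begin{equation}\label{eq:inner}
I(U;Y^k,S^k)\ge(1-\epsilon)kr-1,\qquad H(S^k|Z^k,U)\ge\log J.
\end{equation}

Since $r<I(V;Y|S)=I(V;Y,S)$, Lemma~\ref{lem:shannon} and Markov's inequality
show that, with probability tending to one, the words allow $U$ to be decoded
from $(Y^k,S^k)$ with error at most $\epsilon$. Fano's inequality then gives the
first bound. For the second, given $U=u$ the pairs $(S_i,Z_i)$ are independent
with pmfs $p(s)p(z|v_i(u),s)=p(s,z|v_i(u))$. Therefore
\[
\frac1kH(S^k|Z^k,U)
=\frac1{kJ}\sum_{u=1}^J\sum_{i=1}^kH\bigl(S\,|\,Z,V=v_i(u)\bigr).
\]
By the law of large numbers, the right side tends in probability to
$H(S|Z,V)>r$, whereas $\frac1k\log J\to r$. This proves the claim.

\subsubsection*{Rate analysis}
Fix a large $k$ and words satisfying~\eqref{eq:inner}. For the resulting
channel, the second form in~\eqref{eq:delta} gives
\[
\Delta=I(U;Z^k)-H(S^k|Z^k,U)\le\log J-\log J=0.
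\]
Proposition~\ref{prop:tree} therefore supplies codes with vanishing error and
vanishing $I(M;Z^n)$ at every rate below $(1-\epsilon)r-1/k$ per use of the
original channel. These codes are causal for the original channel: the input $u$
for a group of $k$ uses depends on the states only through earlier groups, and
within the group $X_i$ needs only $u$ and $S_i$. For a length not divisible by
$k$, send a fixed letter in the leftover positions. Their outputs are
independent of everything earlier, and the rate loss vanishes.

Letting $k\to\infty$, $\epsilon\to0$ and $r\to\min\{H(S|Z,V),I(V;Y|S)\}$
completes the proof of Theorem~\ref{thm:main}.

\section{Conclusion}
We derived the Chia--El Gamal lower bound, with strong secrecy, from one random
code and one leakage estimate. The sign of $I(V;Y|S)-I(V;Z|S)$, which separates
two of the three schemes in~\cite{CE}, plays no role. The rate of the third
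scheme is obtained by running the same tree code over an ordinary inner code.

The argument depends on the decoder knowing which branch was taken. We leave
open whether an equally short proof gives the bounds of~\cite{HS1,HS2} for a
decoder that does not observe the state.

\begin{thebibliography}{99}

\bibitem{Wyner}
A.~D. Wyner, ``The wire-tap channel,'' \emph{Bell Syst. Tech. J.}, vol.~54,
no.~8, pp.~1355--1387, 1975.

\bibitem{CK}
I.~Csisz\'ar and J.~K\"orner, ``Broadcast channels with confidential
messages,'' \emph{IEEE Trans. Inf. Theory}, vol.~24, no.~3, pp.~339--348, 1978.

\bibitem{CE}
Y.-K. Chia and A.~El~Gamal, ``Wiretap channel with causal state information,''
arXiv:1001.2327, 2010.

\bibitem{HS1}
T.~S. Han and M.~Sasaki, ``Wiretap channels with causal state information:
Strong secrecy,'' arXiv:1708.00422, 2017.

\bibitem{HS2}
T.~S. Han and M.~Sasaki, ``Wiretap channels with causal and non-causal state
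information: Revisited,'' arXiv:2001.03482, 2020.

\bibitem{Bunin}
A.~Bunin, Z.~Goldfeld, H.~H. Permuter, S.~Shamai, P.~Cuff, and P.~Piantanida,
``Key and message semantic-security over state-dependent channels,''
\emph{IEEE Trans. Inf. Forensics Security}, vol.~15, 2020; arXiv:1708.04283.

\bibitem{GCP}
Z.~Goldfeld, P.~Cuff, and H.~H. Permuter, ``Wiretap channels with random states
non-causally available at the encoder,'' arXiv:1608.00743, 2016.

\bibitem{SKP}
R.~F. Schaefer, A.~Khisti, and H.~V. Poor, ``Secure broadcasting using
independent secret keys,'' arXiv:1706.05861, 2017.

\bibitem{Hayashi}
M.~Hayashi, ``General nonasymptotic and asymptotic formulas in channel
resolvability and identification capacity and their application to the wiretap
channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~4, 2006;
arXiv:cs/0503088.

\bibitem{HK}
J.~Hou and G.~Kramer, ``Informational divergence approximations to product
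distributions,'' arXiv:1302.0215, 2013.

\bibitem{Gallager}
R.~G. Gallager, \emph{Information Theory and Reliable Communication}.
New York: Wiley, 1968.

\bibitem{Lyons}
R.~Lyons, ``A simple path to Biggins' martingale convergence for branching
random walk,'' in \emph{Classical and Modern Branching Processes}.
New York: Springer, 1997.

\bibitem{Shannon}
C.~E. Shannon, ``Channels with side information at the transmitter,''
\emph{IBM J. Res. Develop.}, vol.~2, no.~4, pp.~289--293, 1958.

\bibitem{Forney}
G.~D. Forney, Jr., \emph{Concatenated Codes}. Cambridge, MA: MIT Press, 1966.

\end{thebibliography}

\appendices
\section{Proof of Proposition~\ref{prop:mean}}
Given $(M,L,S^n)$, the output $Z^n$ depends on $\Cc$ only through the labels
$U^n$ of the $n$ nodes that the encoder visits. Hence, given $T$, the labels of
all other nodes are still i.i.d.\ $p(u)$. A factor in~\eqref{eq:lambda} that
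comes from an unvisited node therefore has conditional mean
\[
\sum_up(u)\,w(u,s_i,Z_i)=p(s_i|Z_i),
\]
and factors from distinct nodes are conditionally independent.

The product indexed by $(l,s^n)$ in~\eqref{eq:lambda} runs along the path of
nodes $s^{i-1}$, $i\in[1:n]$, in tree $(M,l)$. Paths that separate never meet
again. So for exactly one $t\in[0:n]$, the first $t$ nodes of this path are
visited and the rest are not.

The paths with $t=0$ are those with $l\ne L$. Their products have conditional
mean $\prod_{i=1}^np(s_i|Z_i)$, which sums to 1 over $s^n$. Together they
contribute $N-1$.

A path with $t\ge1$ has $l=L$ and $s^{t-1}=S^{t-1}$. Its product has
conditional mean
\[
W_1\cdots W_{t-1}\;w(U_t,s_t,Z_t)\prod_{i=t+1}^np(s_i|Z_i).
\]
The total over these paths is at most the sum of this nonnegative expression
over all $(s_t,\dots,s_n)$, namely
\[
W_1\cdots W_{t-1}\,\frac{p(Z_t|U_t)}{p(Z_t)}\le c\,W_1\cdots W_{t-1}.
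\]
Adding the contributions of $t=0,1,\dots,n$ and dividing by $N$ proves the
proposition.

\end{document}
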